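\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}

\newcommand{\ma}{\mathcal{A}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textbf{#1}}

\title{A Short Proof and Tight Bounds for One-sided Matching\\ with One Threshold Query per Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
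We consider one-sided matching with $n$ agents and $n$ objects, where each agent has unit-sum utilities, submits a ranking, and answers one non-adaptive threshold query per object. The main theorem of Ma, Menon, and Larson says that this is enough to find a Pareto optimal matching whose welfare is within a factor $O(n^{2/3})$ of the optimum. We give a short, self-contained proof of this guarantee, based on a simpler algorithm and a single inequality that concerns one agent at a time. The proof yields the stronger factor $6\sqrt{n}$, which matches their lower bound up to a constant. They also state the factor $O(n^{2/3})$ for rank-maximal, max-cardinality rank-maximal, and fair matchings. We show that no algorithm achieves this, and that the correct factor for these three notions is $\Theta(n)$.
\end{abstract}

\section{Introduction}

When rooms are assigned to students or offices to employees, the participants are usually asked for nothing more than a ranking. Rankings suffice to find an outcome that is efficient in an ordinal sense, such as a Pareto optimal matching. They do not reveal how much is at stake for each agent, and so two efficient matchings can have very different welfare.

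Ma, Menon, and Larson \cite{MML21} proposed to supplement each ranking with one yes-or-no question per object, namely whether the agent's value for the object reaches a threshold that is fixed in advance. For unit-sum valuations, their main theorem shows that these answers reduce the worst-case welfare loss of a Pareto optimal matching from $\Theta(n^2)$ to $O(n^{2/3})$. Their algorithm combines a max-weight matching with one of two auxiliary matchings, chosen according to whether anyone answers ``Yes'' about a first choice. The analysis treats the two cases separately, and in each it has to account for the conflicts between the matchings being combined.

The auxiliary matchings become unnecessary once the answers are read more carefully. To see how, consider the two agents in Table~\ref{tab:example}. Both answer ``Yes'' about object 1, and this answer alone certifies a value of only $1/8$. However, agent 1 answers ``No'' about everything else, and her values sum to 1, so she must value object 1 at more than $13/16$. In general, if the thresholds have a small sum, then an agent who stops saying ``Yes'' early has a valuable first choice, while an agent who stops late has certified some value for every object up to that point. This observation is the basis of our proof.

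\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
 & object 1 & object 2 & object 3 & object 4\\ \hline
threshold & $1/8$ & $1/16$ & $1/16$ & $1/16$\\ \hline
agent 1 & 0.91 (Yes) & 0.05 (No) & 0.03 (No) & 0.01 (No)\\
agent 2 & 0.28 (Yes) & 0.26 (Yes) & 0.24 (Yes) & 0.22 (Yes)
\end{tabular}
\caption{Answers about low-ranked objects carry information about the first choice.}
\label{tab:example}
\end{table}

\subsection{Our contributions}

Table~\ref{tab:summary} compares our bounds with those of \cite{MML21}. All theorem numbers for that paper refer to its arXiv version.

\begin{itemize}
\item We first prove the guarantee of \cite[Thm.~4]{MML21} with $6\sqrt n$ in place of $O(n^{2/3})$ (Theorem~\ref{thm:PO}). The algorithm is different from theirs, but the model is the same, including ties and incomplete lists. The proof bounds the value of a single edge and sums this bound over an optimal matching. It needs no auxiliary matching, no case distinction on the instance, and no earlier result. Since the bound matches the $\Omega(\sqrt n)$ lower bound of \cite[Thm.~7]{MML21}, it also closes the gap left open there.

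\item The companion statement \cite[Thm.~6]{MML21} asserts the factor $O(n^{2/3})$ for rank-maximal, max-cardinality rank-maximal, and fair matchings. We do not reprove it, because it is false. We show that every algorithm in the model loses a factor of at least $n/160$ for these notions (Theorem~\ref{thm:LB}), and we identify the step of the earlier proof that fails. A single threshold achieves the factor $2n$ (Theorem~\ref{thm:sig}).
\end{itemize}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Stated in \cite{MML21}} & \textbf{This paper}\\ \hline
Pareto optimal & UB: $O(n^{2/3})$ & UB: $6\sqrt n$ [Theorem~\ref{thm:PO}]\\
 & LB: $\Omega(\sqrt n)$ & \\ \hline
rank-maximal, max-cardinality & UB: $O(n^{2/3})$ (refuted here) & UB: $2n$ [Theorem~\ref{thm:sig}]\\
rank-maximal, or fair & LB: $\Omega(\sqrt n)$ & LB: $n/160$ [Theorem~\ref{thm:LB}]\\ \hline
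\end{tabular}
\caption{Upper bounds (UB) and lower bounds (LB) on the welfare loss of deterministic algorithms with one non-adaptive query per (agent, object) pair, for unit-sum valuations.}
\label{tab:summary}
\end{table}

\subsection{Related work}

The welfare lost by relying on rankings is usually measured by \emph{distortion} \cite{PR06}. The work closest to ours is \cite{MML21}, and we are not aware of another proof or an improvement of its main theorem. From it we take the model and the shape of the thresholds, which decrease like $1/r$ in the rank $r$ until they reach a floor. Our lower bound also follows it in grouping agents into blocks and applying the pigeonhole principle to their thresholds.

Amanatidis et al.\ \cite{ABFV22a} study queries that reveal exact values. Their ThresholdStepFunction algorithm computes a max-weight matching with respect to lower estimates of the values, and their analysis charges the poorly estimated edges to the largest value of a first choice. Our proof has the same outline. They learn each first-choice value by asking for it and then query adaptively, neither of which is possible here. Our new ingredient is that the position of the last ``Yes'' is a good enough substitute. In our lower bound, the idea of leaving the popular objects to nearly indifferent agents comes from their lower bound for ordinal algorithms. Sharper trade-offs for value queries were obtained later \cite{ABFV22b,ES25,AFV26}.

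Finally, Latifian and Voudouris \cite{LV25} consider unit-sum agents who submit no ranking and instead compare every object with $t$ common thresholds. They show that the best deterministic distortion is $\Theta(n^{1/t})$, so in their model the factor $O(\sqrt n)$ takes two thresholds per object. Their analysis contains two elementary facts that we also use: with small enough thresholds the approved objects carry half of an agent's value, and a random assignment has expected welfare 1. Theorem~\ref{thm:sig} adapts their algorithm for $t=1$.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$. An \emph{instance} consists of a set $\mn=\{a_1,\ldots,a_n\}$ of agents, a set $\mh$ of $n$ objects, and, for each agent $a_i$, a weak order $\succeq_i$ on a non-empty set $A_i\subseteq\mh$ of \emph{acceptable} objects. An \emph{edge} is a pair $(a_i,h)$ with $h\in A_i$, and its \emph{rank} is one more than the number of objects that $a_i$ strictly prefers to $h$. A \emph{matching} is a set of pairwise disjoint edges. An agent prefers any acceptable object to being unmatched.

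Each agent also has a private \emph{unit-sum} valuation $v_i\colon\mh\to[0,1]$. That is, $\sum_{h}v_i(h)=1$, $v_i$ vanishes outside $A_i$, and for $h,h'\in A_i$ we have $h\succeq_i h'$ if and only if $v_i(h)\ge v_i(h')$. For an edge $e=(a_i,h)$ let $v(e)=v_i(h)$. The \emph{welfare} of a matching $\mu$ is $\sw(\mu)=\sum_{e\in\mu}v(e)$, and $\opt$ denotes the largest welfare of any matching.

\subsection{Notions of economic efficiency}\label{sec:notions}

\begin{definition}[Pareto optimal matchings]
A \emph{Pareto improvement} of $\mu$ is a matching in which some agent is better off than in $\mu$ and no agent is worse off. A matching is \emph{Pareto optimal} if it has no Pareto improvement.
\end{definition}

Starting from any matching and making Pareto improvements for as long as possible, one reaches a Pareto optimal matching in which no agent is worse off. (This can also be done by one max-weight matching computation; see Claim~\ref{clm:compute} in Appendix~\ref{app:claims}.)

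\begin{definition}[Signature-based matchings]
Let $s_r$ be the number of rank-$r$ edges in a matching $\mu$. Then $\mu$ is \emph{rank-maximal}, \emph{max-cardinality rank-maximal}, or \emph{fair} if, among all matchings, it lexicographically maximizes the \emph{signature}
\[
(s_1,\ldots,s_n),\qquad (|\mu|,s_1,\ldots,s_n),\qquad\text{or}\qquad(|\mu|,-s_n,\ldots,-s_1),
\]
respectively.
\end{definition}

Let $c_r(\mu)=s_1+\cdots+s_r$. We say that $\mu$ \emph{rank-dominates} $\mu'$ if $c_r(\mu)\ge c_r(\mu')$ for all $r\in[n]$, with at least one strict inequality. In this case $\mu$ has a strictly better signature under all three notions, because they amount to comparing $(c_1,\ldots,c_n)$, $(c_n,c_1,\ldots,c_{n-1})$, and $(c_n,\ldots,c_1)$ lexicographically.

\subsection{Threshold queries and welfare loss}

\begin{definition}[One-bit algorithms]
The \emph{threshold query} $\mq(a_i,h,t)$ is answered ``Yes'' if $v_i(h)\ge t$ and ``No'' otherwise. A \emph{one-bit algorithm} is a deterministic algorithm that reads the instance, chooses at most one threshold query per (agent, object) pair before seeing any answer, and outputs a matching after receiving the answers.
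\end{definition}

Let $X$ be one of the four notions above, and let $\ma$ be an algorithm whose output always satisfies $X$. Its \emph{worst-case welfare loss} $\ml(\ma)$ is the supremum, over all instances with $n$ agents and all valuations consistent with them, of the largest welfare of a matching satisfying $X$ divided by the welfare of the output.

\section{Improving Welfare using One Query per Object}

We begin with Pareto optimal matchings, which are the subject of the main theorem, and then treat the signature-based notions.

\subsection{Pareto optimal matchings: achieving a \texorpdfstring{$6\sqrt n$}{6 sqrt(n)}-approximation}

Algorithm~\ref{algo:PO} asks each agent whether the $r$-th object on her list is worth at least
\[
t_r=\max\left\{\frac{1}{4r\sqrt n},\ \frac{1}{4n}\right\}.
\]
These thresholds satisfy
\begin{equation}\label{eq:t}
\frac1{4n}\le t_r\le\frac1{4\sqrt n}
\qquad\text{and}\qquad
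\sum_{r=1}^n t_r\le \sqrt n\cdot\frac{1}{4\sqrt n}+n\cdot\frac1{4n}=\frac12,
\end{equation}
where the sum is split into the terms with $r\le\sqrt n$ and those with $r>\sqrt n$. The algorithm gives each edge a weight that the answers certify as a lower bound on its value, finds a max-weight matching, and makes it Pareto optimal.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Input an instance with $n$ agents and $n$ objects
\Output a Pareto optimal matching
\For{$a_i\in\mn$}
  \State list $A_i$ as $h_{i,1}\succeq_i h_{i,2}\succeq_i\cdots$, breaking ties in a fixed way
  \State $Y_i\gets\{r\in[|A_i|] : \mq(a_i,h_{i,r},t_r)\text{ is answered ``Yes''}\}$
  \State $k_i\gets\max Y_i$ \Comment{position of the last ``Yes''}
  \State $w(a_i,h_{i,r})\gets\max\{t_s: s\in Y_i,\ s\ge r\}$ for $r\le k_i$, and $w(a_i,h_{i,r})\gets0$ for $r>k_i$
  \State $w(a_i,h_{i,1})\gets\max\{w(a_i,h_{i,1}),\,1/(2k_i)\}$ \label{line:top}
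\EndFor
\State $\mu_0\gets$ a max-weight matching with respect to $w$
\State \Return a Pareto optimal matching $\mu$ in which no agent is worse off than in $\mu_0$ \label{line:PO}
\end{algorithmic}
\caption{A one-bit algorithm for Pareto optimal matchings.}
\label{algo:PO}
\end{algorithm}

\begin{theorem}\label{thm:PO}
For every instance and all unit-sum valuations, Algorithm~\ref{algo:PO} asks at most one non-adaptive query per (agent, object) pair and returns a Pareto optimal matching $\mu$ with $\opt\le6\sqrt n\cdot\sw(\mu)$. In particular, its worst-case welfare loss is at most $6\sqrt n\le 6n^{2/3}$.
\end{theorem}

The proof rests on the following lemma, which involves only one agent.

\begin{lemma}\label{lem:edge}
For every agent $a_i$ the set $Y_i$ is non-empty, and every edge $e$ at $a_i$ satisfies
\[
w(e)\ \le\ v(e)\ \le\ 4\sqrt n\cdot w(e)+\frac{1}{4k_i\sqrt n}+\frac1{4n}.
\]
\end{lemma}

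\begin{proof}
Let $u_r$ and $w_r$ be the value and the weight of $(a_i,h_{i,r})$. By \eqref{eq:t}, the objects that receive a ``No'' are together worth at most $1/2$. So $Y_i\neq\emptyset$, and the first $k_i$ objects are together worth at least $1/2$, which gives $u_1\ge1/(2k_i)$. Also, a ``Yes'' at a position $s\ge r$ gives $u_r\ge u_s\ge t_s$. Hence $w_r\le u_r$ for all $r$.

For the upper bound, consider the answer at position $r$.
\begin{itemize}
\item If it is ``Yes'', then $u_r\le 1/r\le4\sqrt n\,t_r\le4\sqrt n\,w_r$. The first inequality holds because the values are non-increasing and sum to 1.
\item If it is ``No'' and $r<k_i$, then $w_r\ge t_{k_i}\ge\frac1{4n}$, and so $u_r<t_r\le\frac1{4\sqrt n}\le\sqrt n\,w_r$.
\item If it is ``No'' and $r>k_i$, then $u_r<t_r\le\frac1{4k_i\sqrt n}+\frac1{4n}$. \qedhere
\end{itemize}
\end{proof}

The theorem follows by summing.

\begin{proof}[Proof of Theorem~\ref{thm:PO}]
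The queries depend only on the instance, and the output is Pareto optimal by construction. Let $W$ be the weight of $\mu_0$. Since weights are at most values, $W\le\sw(\mu_0)\le\sw(\mu)$. Since a single edge is a matching, line~\ref{line:top} gives $1/(2k_i)\le W$ for every $i$.

A matching of welfare $\opt$ has at most $n$ edges and weight at most $W$. Adding up Lemma~\ref{lem:edge} over its edges, we get
\[
\opt\ \le\ 4\sqrt n\,W+n\cdot\frac{W}{2\sqrt n}+n\cdot\frac1{4n}\ =\ \frac92\sqrt n\,W+\frac14 .
\]
Moreover, $\opt\ge1$: a uniformly random bijection from $\mn$ to $\mh$ gives each agent expected value $1/n$, and discarding its unacceptable pairs loses no value. Therefore $\frac34\opt\le\frac92\sqrt n\,W$, and so $\opt\le6\sqrt n\,W\le 6\sqrt n\cdot\sw(\mu)$.
\end{proof}

\noindent\textbf{Remark:} By \cite[Thm.~7]{MML21}, every one-bit algorithm that always returns a Pareto optimal matching has worst-case welfare loss $\Omega(\sqrt n)$ under unit-sum valuations. Theorem~\ref{thm:PO} is therefore optimal up to the constant.

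\subsection{Signature-based matchings: achieving a \texorpdfstring{$2n$}{2n}-approximation}

The inequality $1/(2k_i)\le W$ relies on our freedom to give any one agent her first choice. A signature-based notion may forbid this. What remains true is that \emph{some} agent receives a first choice, and this gives a linear bound.

\begin{theorem}\label{thm:sig}
Let $X$ be one of the three signature-based notions. Let $\ma$ query every edge with threshold $1/n$ and return, among the matchings satisfying $X$, one with the most ``Yes'' edges. Then $\ml(\ma)\le2n$ under unit-sum valuations.
\end{theorem}

\begin{proof}
Let $\mu$ be the output and let $m$ be its number of ``Yes'' edges, so that $\sw(\mu)\ge m/n$. The matching $\mu$ contains a rank-1 edge (see Claim~\ref{clm:top} in Appendix~\ref{app:claims}). Such an edge has value at least $1/n$, so $m\ge1$. Any matching satisfying $X$ has at most $m$ ``Yes'' edges, each of value at most 1, and at most $n$ ``No'' edges, each of value less than $1/n$. Its welfare is therefore at most $m+1\le2m\le2n\cdot\sw(\mu)$.
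\end{proof}

\section{Lower Bounds}

We now show that Theorem~\ref{thm:sig} is optimal up to the constant. In the instance below, the signature forces all first choices to go to a few agents who care little about them. The welfare then depends on how the third choices are allocated, and only one query per agent says anything about their value.

\begin{theorem}\label{thm:LB}
Let $X$ be one of the three signature-based notions, and let $\ma$ be a one-bit algorithm whose output always satisfies $X$. If there are $n\ge8$ agents with unit-sum valuations, then $\ml(\ma)\ge n/160$, even when all preferences are strict.
\end{theorem}

\begin{proof}
Write $n=3q+p$ with $q\ge1$ and $p\in\{5,6,7\}$. The objects are $g_1,\ldots,g_p$ and $x_j,y_j,z_j$ for $j\in[q]$. The agents are $d_1,\ldots,d_p$ together with $q$ \emph{blocks} $B_1,\ldots,B_q$ of three agents each. Their preferences are as follows, where each set in parentheses is put in an arbitrary strict order.
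\begin{align*}
\text{agent }d_\ell&:\quad g_\ell\succ(\text{the rest of }g_1,\ldots,g_p)\succ(\text{all other objects}),\\
\text{agents in }B_j&:\quad g_1\succ g_2\succ x_j\succ y_j\succ z_j,\ \text{ and nothing else is acceptable.}
\end{align*}
Call a matching \emph{regular} if it gives $g_\ell$ to $d_\ell$ for every $\ell$ and gives $x_j,y_j,z_j$ to the three agents of $B_j$, in any order, for every $j$.

We first show that the matchings satisfying $X$ are exactly the regular ones. The best rank that any agent gives to $g_\ell$ is 1. For $x_j,y_j,z_j$ the best ranks are $3,4,5$, and only the agents of $B_j$ give these ranks, since $p\ge5$. A regular matching thus assigns every object at its best rank. Conversely, a matching that does so is regular, since the objects $x_j,y_j,z_j$ use up all block agents and leave only $d_\ell$ to take $g_\ell$ at rank 1. Hence all regular matchings have the same signature and rank-dominate every other matching, as required.

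Next we define the valuations. Agent $d_\ell$ values her rank-$r$ object at $\frac{2(n+1-r)}{n(n+1)}$. These values sum to 1 and are less than $2/n$, so $d_1,\ldots,d_p$ together contribute at most $14/n$ to the welfare of any matching. Let $\delta=1/n^2$. Each block agent values her five objects at
\[
(1-\beta-\xi-\delta,\ \ \beta,\ \ \xi,\ \ \delta,\ \ 0),
\]
with her own parameters $\beta\in\{\frac15,\frac25\}$ and $\xi\in[2\delta,\frac16]$. Since $0<\xi+\delta<\frac15$, the first entry lies in $(\frac35,\frac45)$ if $\beta=\frac15$, and in $(\frac25,\frac35)$ if $\beta=\frac25$. In both cases the entries are strictly decreasing and sum to 1.

The thresholds of $\ma$ are determined by the instance, and we regard a pair that is not queried as having threshold 0. Give a block agent $\beta=\frac15$ if her threshold for $g_1$ is at most $\frac35$, and $\beta=\frac25$ otherwise. Her answer about $g_1$ is then the same for all $\xi$. Consequently, for an agent of $B_j$, \emph{only the answer about $x_j$ can depend on $\xi$}. Call her \emph{low} if her threshold for $x_j$ is at most $1/n$, and \emph{high} otherwise. Since blocks have three agents, one of the following cases holds.

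\proofcase{Case 1: some block $B_j$ has two low agents.} Give these two agents $\xi=1/n$ and all other block agents $\xi=2\delta$, and let $\mu$ be the output of $\ma$. At least one of the two does not receive $x_j$ in $\mu$. Choose such an agent and raise her $\xi$ to $1/6$. Her answer about $x_j$ remains ``Yes'', so the output remains $\mu$. As $\mu$ is regular,
\[
\sw(\mu)\le\frac{14}n+\frac1n+n\cdot2\delta=\frac{17}n .
\]
A regular matching that gives her $x_j$ has welfare at least $1/6$. Hence $\ml(\ma)\ge n/102$.

\proofcase{Case 2: every block has two high agents.} Give all block agents $\xi=2\delta$, and let $\mu$ be the output of $\ma$. In every block $B_j$, choose a high agent who does not receive $x_j$ in $\mu$, and raise her $\xi$ to $1/n$. Her answer about $x_j$ remains ``No'', so the output remains $\mu$. As $\mu$ is regular,
\[
\sw(\mu)\le\frac{14}n+n\cdot2\delta=\frac{16}n .
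\]
A regular matching that gives each $x_j$ to the chosen agent of $B_j$ has welfare at least $q/n\ge q/(3q+7)\ge1/10$. Hence $\ml(\ma)\ge n/160$.
\end{proof}

\noindent\textbf{Remark:} Theorem~\ref{thm:LB} contradicts \cite[Thm.~6]{MML21}. The proof of that statement \cite[App.~B.1]{MML21} assumes that if some agent answers ``Yes'' about her first choice at threshold $n^{-1/3}$, then the output has welfare at least $n^{-1/3}$. In our instance every block agent gives this answer once $n\ge16$. Yet no matching satisfying $X$ gives any of them her first choice, and the output has welfare at most $17/n$.

\section{Discussion}

With rankings and one non-adaptive threshold query per object, the best deterministic welfare loss under unit-sum valuations is $\Theta(\sqrt n)$ for Pareto optimal matchings and $\Theta(n)$ for the three signature-based notions. The two arguments also explain the difference. An agent whose ``Yes'' answers end early leaves us ignorant about most of her list, but in doing so she reveals a valuable first choice. Pareto optimality allows us to collect that value, whereas a signature may not. Our counterexample does not concern the adaptive or the unit-range results of \cite{MML21}.

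Two questions seem natural. The first is how the loss for signature-based matchings decreases when a constant number of non-adaptive queries per object is allowed. The second is how much randomization helps for these notions, since the proof of Theorem~\ref{thm:LB} chooses the valuations with knowledge of both the thresholds and the output.

\appendix

\section{Additional Claims}\label{app:claims}

Both claims below are standard. The first is needed only to implement line~\ref{line:PO} of Algorithm~\ref{algo:PO} efficiently, and the second only for Theorem~\ref{thm:sig}.

\begin{claim}\label{clm:compute}
Given a matching $\mu_0$, one max-weight matching computation finds a Pareto optimal matching in which no agent is worse off than in $\mu_0$.
\end{claim}

\begin{proof}
Give each rank-$r$ edge the weight $n+1-r$, so that every matching has weight at most $n^2$. For every agent matched in $\mu_0$, delete her edges to objects that she likes strictly less than her object in $\mu_0$, and add $n^2+1$ to the weight of each of her remaining edges. Let $\mu$ be a max-weight matching in the resulting graph. It matches every agent who is matched in $\mu_0$, since otherwise it would weigh less than $\mu_0$. So no agent is worse off. A Pareto improvement of $\mu$ would use no deleted edge and would have strictly larger weight, so $\mu$ is Pareto optimal.
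\end{proof}

\begin{claim}\label{clm:top}
Every rank-maximal, max-cardinality rank-maximal, or fair matching contains a rank-1 edge.
\end{claim}

\begin{proof}
Suppose $\mu$ has no rank-1 edge, and let every agent point to one of her rank-1 objects. If some agent points to an unmatched object, move her to that object. Otherwise, going repeatedly from an agent to the holder of the object she points to leads to a cycle of matched agents, and we give each agent on this cycle the object she points to. In both cases the new matching rank-dominates $\mu$, so $\mu$ satisfies none of the three notions.
\end{proof}

\end{document}
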